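\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\def\S{\mathbb S}
\def\R{\mathbb R}
\def\Om{\Omega}
\def\p{\partial}
\def\lan{\langle}
\def\ran{\rangle}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The Christoffel problem\\ by integration along rays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li, Wan and Wang characterized the positive Lipschitz functions on $\S^n$
that occur as the sum of the principal radii of a convex body.
We give an elementary proof of their theorem.
The boundary point with normal $x$ is written as an integral over the rays
issuing from $x$. The formula is checked by the fundamental theorem of calculus,
the rotation invariance of the sphere, and Euler's relation.
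It yields the existence of a solution, its $C^2$ regularity and the convexity
criterion together, without a Green function or an elliptic estimate.
\end{abstract}

\maketitle

\baselineskip16.4pt
\parskip3pt

\section{Introduction}

Let $f$ be a positive function on $\S^n$, $n\ge2$.
The Christoffel problem asks for a convex body $\Om\subset\R^{n+1}$
whose principal radii of curvature, at the boundary point with outer normal $x$,
add up to $f(x)$.
The question goes back to Christoffel \cite{C65},
and complete answers were given by Firey \cite{F67,F68} and Berg \cite{B69}.
Sufficient conditions are due to Pogorelov \cite{Pog53} and to Guan and Ma \cite{GM03}.
See \cite{Sch14} for the history, and \cite{BHO,CFGS} for recent work on
mixed versions of the problem.

The principal radii are the eigenvalues of $\nabla^2u+uI$,
where $u$ is the support function of $\Om$. The equation to be solved is therefore
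\begin{equation}\label{e1}
\Delta_{\S^n}u+nu=f\quad\text{on }\S^n .
\end{equation}
Throughout, $u$ and $f$ are extended to be positively homogeneous of degrees
$1$ and $-1$, and convexity of $u$ refers to this extension.
By the polar form of the Laplacian, \eqref{e1} is the same as
\begin{equation}\label{e2}
\Delta u=f\quad\text{in }\R^{n+1}\setminus\{0\}.
\end{equation}
Solutions may be understood in the sense of distributions;
for Lipschitz $f$ they will turn out to be $C^2$.
Since $\Delta_{\S^n}x_i=-nx_i$, testing \eqref{e1} with $x_i$ gives the
necessary condition
\begin{equation}\label{OT}
\int_{\S^n}\theta f(\theta)\,d\theta=0 .
\end{equation}

Firey and Berg worked with Green functions on the sphere,
and Goodey, Yaskin and Yaskina \cite{GYY} recovered Berg's solution by the
Fourier transform.
The closest work to ours is that of Li, Wan and Wang \cite{LWW}.
They take the existence of $u$ from \cite{F67}, compare $u$ with the Newtonian
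potential of $f$ on a ball of radius $R$, estimate the harmonic difference,
and let $R\to\infty$. This gives a formula for $D^2u$, and with it
an explicit test for convexity.

We reach the same test by writing down $Du$ directly.
With $\omega_n=|\S^n|$, put
\begin{equation}\label{X}
X(x)=-\frac1{\omega_n}\int_0^\infty\!\!\int_{\S^n}
\theta\,f(x+r\theta)\,d\theta\,dr,\qquad x\ne0,
\end{equation}
the integrals being taken in the order shown.
We shall see that the Jacobian matrix $H=(\p_jX_i)$ is
\begin{equation}\label{H}
\begin{split}
H_{ij}(x)&=-\frac1{\omega_n}\int_0^\infty\!\!\int_{\S^n}
\theta_i\,f_j(x+r\theta)\,d\theta\,dr\\
&=\frac1{\omega_n}\int_{\R^{n+1}}\frac{(x_i-y_i)f_j(y)}{|x-y|^{n+1}}\,dy ,
\end{split}
\end{equation}
where $f_j=\p_jf$ and $y=x+r\theta$.
In the first line, the trace of $H$ is the integral of a derivative along rays,
so it equals $f(x)$. The antisymmetric part is the integral of a derivative along
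rotations, so it vanishes. Euler's relation then shows that $u=\lan x,X\ran$
is a solution with $D^2u=H$.
This leads to the two main results of \cite{LWW}, Theorems 1.1 and 1.2 there.
We write $f_\xi=\lan Df,\xi\ran$.

\begin{theorem}\label{T1.1}
Let $n\ge2$, let $f$ be positive and Lipschitz on $\S^n$, and let $u$ solve \eqref{e1}.
Then $u$ is convex if and only if
\begin{equation}\label{cr}
\int_{\R^{n+1}}\frac{-\lan\xi,y\ran f_\xi(y)}{|x-y|^{n+1}}\,dy\ge0
\quad\text{for all }x,\xi\in\S^n\text{ with }\xi\perp x .
\end{equation}
\end{theorem}

\begin{theorem}\label{T1.2}
For $n$ and $f$ as above, the Christoffel problem is solvable exactly when
\eqref{OT} and \eqref{cr} hold. Any two solutions are translates of each other.
\end{theorem}

In Section 2 we verify the solution $\lan x,X\ran$.
In Section 3 we deduce the two theorems and compare the argument with earlier ones.

\section{An explicit solution of the Laplace equation}

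In this section $f$ is any Lipschitz function on $\S^n$ satisfying \eqref{OT}.
Its extension is locally Lipschitz away from the origin,
hence differentiable almost everywhere, and
\[
|f(y)|\le C|y|^{-1},\qquad |Df(y)|\le C|y|^{-2}.
\]

\begin{theorem}\label{T2.1}
The function $u(x)=\lan x,X(x)\ran$ is homogeneous of degree $1$
and of class $C^2$ in $\R^{n+1}\setminus\{0\}$, where it satisfies
\[
Du=X,\qquad D^2u=H,\qquad \Delta u=f .
\]
\end{theorem}

We first justify differentiation under the integral sign in \eqref{X}.

\begin{lemma}\label{L2.1}
For $x\ne0$ the integral \eqref{X} converges, and \eqref{H} converges absolutely.
Moreover $X\in C^1(\R^{n+1}\setminus\{0\})$ and $DX=H$.
\end{lemma}

\begin{proof}
The part $r<2|x|$ of \eqref{X} converges absolutely, because
$|x-y|^{-n}|y|^{-1}$ is locally integrable in $y$.
For $r\ge2|x|$, condition \eqref{OT} gives
\[
\int_{\S^n}\theta f(x+r\theta)\,d\theta
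=\int_{\S^n}\theta\,\big[f(x+r\theta)-f(r\theta)\big]\,d\theta=O(|x|r^{-2}).
\]
So $X(x)$ is well defined.

The last integrand in \eqref{H} is bounded in absolute value by
$g(x,y)=C|x-y|^{-n}|y|^{-2}$.
Since $n\ge2$, this is integrable over $y\in\R^{n+1}$, and by rotation and scaling
\begin{equation}\label{dom}
\int_{\R^{n+1}}g(x,y)\,dy=\frac c{|x|}.
\end{equation}
Fatou's lemma, applied to $g$ plus or minus the integrand, shows that both functions
$c/|x|\pm\omega_nH_{ij}(x)$ are lower semicontinuous. Hence $H$ is continuous.

Now let $|v|<|x|$. For almost every $(r,\theta)$,
\[
f(x+v+r\theta)-f(x+r\theta)=\int_0^1\lan Df(x+tv+r\theta),v\ran\,dt .
\]
Multiply by $-\theta/\omega_n$ and integrate in $\theta$ and $r$.
Fubini's theorem applies by \eqref{dom}, and gives
$X(x+v)-X(x)=\int_0^1H(x+tv)v\,dt$.
As $H$ is continuous, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2.1}]
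Fix $x\ne0$. We need three identities.

\emph{Rays.} For $\theta\ne-x/|x|$, the function $r\mapsto f(x+r\theta)$
is Lipschitz on $[0,\infty)$ and tends to $0$ at infinity. Therefore
\begin{equation}\label{trace}
\tr H(x)=-\frac1{\omega_n}\int_{\S^n}\int_0^\infty
\frac{d}{dr}f(x+r\theta)\,dr\,d\theta=f(x).
\end{equation}

\emph{Rotations.} Let $i\ne j$, and let $Q_t$ be the rotation through the angle $t$
in the $(x_i,x_j)$-plane. The integral $\int_{\S^n}f(x+rQ_t\theta)\,d\theta$
does not depend on $t$. For almost every $r$, the function $f$ is Lipschitz on
$\p B_r(x)$ and differentiable at almost every point of it,
so we may differentiate at $t=0$ by bounded convergence:
\[
\int_{\S^n}\big[\theta_if_j(x+r\theta)-\theta_jf_i(x+r\theta)\big]\,d\theta=0 .
\]
Integration in $r$ gives
\begin{equation}\label{sym}
H(x)=H(x)^{T}.
\end{equation}

\emph{Dilations.} The substitution $r=\lambda s$ in \eqref{X} shows that
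$X(\lambda x)=X(x)$ for $\lambda>0$. So $u$ is homogeneous of degree $1$,
and Euler's relation for $X$ reads
\begin{equation}\label{euler}
H(x)x=0 .
\end{equation}

By \eqref{sym} and \eqref{euler}, $Du=X+H^Tx=X$.
Thus $u$ is $C^2$ with $D^2u=H$, and $\Delta u=f$ by \eqref{trace}.
\end{proof}

\section{Convexity and Christoffel's problem}

Recall that two solutions of \eqref{e1} differ by a linear function.
Indeed, their difference $w$ is harmonic, hence smooth, in $\R^{n+1}\setminus\{0\}$.
Each $\p_iw$ is harmonic and homogeneous of degree $0$,
so it attains its maximum and is constant.

\begin{proof}[Proof of Theorem \ref{T1.1}]
Since \eqref{e1} has a solution, \eqref{OT} holds.
Then $u$ differs from the solution of Theorem \ref{T2.1} by a linear function,
so $u$ is $C^2$ away from the origin and $D^2u=H$.

The function $u$ is convex if and only if $H(x)\ge0$ for all $x\ne0$;
segments through the origin are covered by the continuity of $u$.
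By homogeneity, \eqref{sym} and \eqref{euler}, this amounts to
$\lan H(x)\xi,\xi\ran\ge0$ for all $x,\xi\in\S^n$ with $\xi\perp x$.
For such $x$ and $\xi$, the second line of \eqref{H} says that
$\omega_n\lan H(x)\xi,\xi\ran$ is the integral in \eqref{cr}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1.2}]
If $\Om$ is a solution, its support function is convex and satisfies \eqref{e1}.
Hence \eqref{OT} and \eqref{cr} hold.

Conversely, under these two conditions the solution $u$ of Theorem \ref{T2.1}
is convex by Theorem \ref{T1.1}.
Every convex function on $\R^{n+1}$ that is homogeneous of degree $1$ is the support
function of a nonempty compact convex set $\Om$ \cite[Theorem 1.7.1]{Sch14}.
Suppose $\Om$ lay in a hyperplane with unit normal $e$.
Then each $p\in\Om$ would satisfy $\lan p,x\ran\le u(x)$ with equality at $x=e$,
whence $p=Du(e)$. So $\Om$ would be a point and $f$ would vanish.
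Thus $\Om$ has interior points and solves the problem.

Finally, the support functions of two solutions differ by a linear function,
so the bodies differ by a translation.
\end{proof}

Three remarks conclude the paper.

\vskip10pt
\noindent{\bf Remark 3.1.}
The criterion \eqref{cr}, and the formula for $D^2u$ in the second line of \eqref{H},
are due to Li, Wan and Wang, who also show that \eqref{cr} is equivalent to
Firey's condition \cite[Remark 3.2]{LWW}. Only the proof is new here.
The kernel in \eqref{H} is the gradient of the fundamental solution,
but we never use that fact.
The argument of \cite{LWW} needs an existence theorem on the sphere,
the $C^2$ regularity of Newtonian potentials, interior estimates for a harmonic
correction, and a limit of boundary integrals.
All of these are replaced by Lemma \ref{L2.1} and the identities
\eqref{trace}--\eqref{euler}.
Harmonic functions enter only in the uniqueness statement at the start of this section.

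\vskip10pt
\noindent{\bf Remark 3.2.}
Two of the ideas above are classical.
The plan of finding the boundary map $Du$ first, and $u$ afterwards,
goes back to Christoffel \cite{C65} and was used by Firey \cite{F67}.
The computation \eqref{trace} is the usual proof of Sobolev's representation of a
function by its gradient; see \cite[Lemma 7.14]{GT}.

\vskip10pt
\noindent{\bf Remark 3.3.}
Integration along rays also merges \eqref{OT} and \eqref{cr} into one condition.
The matrix $H$ is defined and symmetric whether or not \eqref{OT} holds.
Euler's relation for $f$ gives
$\lan x,Df(x+r\theta)\ran=-\frac d{dr}\big(rf(x+r\theta)\big)$ almost everywhere,
and $rf(x+r\theta)\to f(\theta)$ as $r\to\infty$. Hence
\[
H(x)x=m:=\frac1{\omega_n}\int_{\S^n}\theta f(\theta)\,d\theta .
\]
If $H\ge0$ on $\S^n$, then $\lan m,x\ran\ge0$ for every $x\in\S^n$, which forces $m=0$.
So, for positive Lipschitz $f$, the Christoffel problem is solvable if and only if
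the $(n+1)\times(n+1)$ matrix $H(x)$ is positive semidefinite at every $x\in\S^n$.

\end{document}
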